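\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\newcommand{\n}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Signatures of Ricci-flat metrics in step two]{Signatures of Ricci-flat metrics on free and generic two-step nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
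A Ricci-flat metric on a nonabelian nilpotent Lie algebra is indefinite, but little is known about which signatures can occur. We prove that on a generic two-step nilpotent Lie algebra, the orthogonal complement of the derived algebra is a subalgebra for every Ricci-flat metric. This reduces the Ricci-flat equation to the congruence of two symmetric bilinear forms. We then determine all signatures of Ricci-flat metrics on the free two-step nilpotent Lie algebras, extending the known Lorentzian case. For generic algebras we give a lower bound on the index, and its exact minimum when the derived algebra is small. In particular, there are Lie algebras of every even dimension $n\geq 6$ which admit Ricci-flat metrics, but only of index greater than $n/2-\sqrt{2n}$. The question whether every nilpotent Lie algebra admits a Ricci-flat metric is not settled here.
\end{abstract}

\subjclass[2020]{53C50, 53C25, 17B30, 22E25}
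\keywords{Nilpotent Lie algebra, Ricci-flat metric, signature, double extension, Sard's theorem}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes all Ricci-flat metrics on free and on generic two-step nilpotent Lie algebras, and uses the description to find which signatures these metrics can have.

\subsection{Ricci-flat metrics on nilpotent Lie algebras}

A metric on a real Lie algebra is a nondegenerate symmetric bilinear form. It defines a left-invariant pseudo-Riemannian metric on the corresponding Lie group. If the form has $p_+$ positive and $p_-$ negative squares, we call $\min(p_+,p_-)$ its {\bf index}.

By Milnor~\cite{Mi}, a nonabelian nilpotent Lie algebra has no Ricci-flat metric of index zero. Indefinite examples are plentiful, and two problems arise for a given nilpotent Lie algebra.
\begin{enumerate}
\item The {\bf existence problem}: does it have a Ricci-flat metric?
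\item The {\bf signature problem}: in which signatures does it have one?
\end{enumerate}

\subsection{Existing results}

\subsubsection{Existence}
Conti, del Barco and Rossi~\cite{CBR} constructed Ricci-flat metrics on all nilpotent Lie algebras of dimension at most six, and on all two-step nilpotent Lie algebras attached to graphs. The latter include the free ones. They raised the question whether every nilpotent Lie algebra has such a metric.

\subsubsection{Signature}
The results that we know of concern index one or the Heisenberg algebras. Boucetta~\cite{Bo} and Guediri and Bin-Asfour~\cite{GB} described the Lorentzian Ricci-flat metrics in step two; see~\cite{BT} for higher step. Boucetta also showed that a Heisenberg algebra of dimension at least five has Ricci-flat metrics of every possible index from two on, and none of index one. Guediri and Bin-Asfour showed that the free two-step nilpotent Lie algebra on $m$ generators has a Lorentzian Ricci-flat metric only for $m=2,3$.

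A basic step in the Lorentzian case is that the center must be degenerate. In higher index this is no longer true for all Lie algebras, and a different argument is needed.

\subsection{Our approach}

Ricci-flat metrics are the critical points of the scalar curvature, regarded as a function of the metric. We let the Lie bracket vary as well.

\subsubsection{Varying the bracket}
The scalar curvature vanishes on the set of all Ricci-flat pairs of a bracket and a metric. By Sard's theorem, over a generic bracket this set projects submersively to the space of brackets. Hence a Ricci-flat pair with generic bracket is also critical in the direction of the bracket. In step two, this second condition says that the orthogonal complement of the derived algebra is a subalgebra (Theorem~\ref{thm:structure}).

Such metrics are double extensions of abelian Lie algebras, in the spirit of Medina and Revoy~\cite{MR}, and only one block of their Ricci tensor can be nonzero. The signature problem then becomes a problem in linear algebra.

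\subsubsection{The results}
Our first result solves the signature problem for the free two-step nilpotent Lie algebra $\ff_m=V\oplus\Lambda^2V$, where $\dim V=m$.

\begin{thm}\label{thm:free}
Let $m\geq3$. Write $m=\binom{k+1}{2}+t$ with $0\leq t\leq k$, and set
\[
i(m):=\begin{cases} m-k,& t=0,\\ m-k+1,& t>0.\end{cases}
\]
Let $p_++p_-=\dim\ff_m$. Then $\ff_m$ has a Ricci-flat metric of signature $(p_+,p_-)$ if and only if $\min(p_+,p_-)\geq i(m)$.
\end{thm}

The function $i$ is not monotone:
\[
\begin{array}{c|cccccccc}
m&3&4&5&6&7&8&9&10\\ \hline
i(m)&1&3&4&3&5&6&7&6
\end{array}
\]
Our second result concerns generic two-step nilpotent Lie algebras with $m$ generators and a derived algebra of dimension $q$. We say that these have type $(m,q)$.

\begin{thm}\label{thm:generic}
Let $1\leq q\leq\binom m2$ and $\mu:=\min(m,q)$. A generic two-step nilpotent Lie algebra $\n$ of type $(m,q)$ has the following properties.
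\begin{enumerate}
\item\label{it:a} Every Ricci-flat metric on $\n$ has index greater than $\mu-2\sqrt\mu$.
\item\label{it:b} Suppose that $j:=m-2q-1\geq2$ and $\binom j2\geq q$. Then $[\n,\n]$ is totally isotropic for every Ricci-flat metric. Such metrics exist, and their least index is $q+1$.
\item\label{it:c} Suppose that $q\geq m$. Then $\n$ has a Ricci-flat metric of index $m$. If moreover $m=\binom{k+1}2$, then it has one of index $m-k$.
\end{enumerate}
\end{thm}

Part~(\ref{it:c}) shows that the error term in part~(\ref{it:a}) has the right order of magnitude.

\subsubsection{What remains open}
We fall short of solving the existence problem, even for all real Lie algebras of step two. Theorem~\ref{thm:generic} says nothing about non-generic brackets. For types outside the ranges in (\ref{it:b}) and (\ref{it:c}), it gives only the lower bound~(\ref{it:a}).

\subsection{Outline of the paper}

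In Section~\ref{sec:data} we compute the Ricci tensor in a basis adapted to the derived algebra, and classify the Ricci-flat metrics for which the orthogonal complement of the derived algebra is a subalgebra. In Section~\ref{sec:sard} we prove that free and generic algebras have no others. Section~\ref{sec:sig} contains the proofs of Theorems~\ref{thm:free} and~\ref{thm:generic}.

\smallskip
\noindent{\bf Notations.}
All vector spaces are real and finite dimensional. We fix spaces $V$ and $Z$ of dimensions $m$ and $q$, with $1\leq q\leq\binom m2$, and put $\LL:=\Hom(\Lambda^2V,Z)$. For $\beta\in\LL$, let $\n_\beta$ be the Lie algebra $V\oplus Z$ with bracket
\[
[x+z,y+w]=\beta(x,y),\qquad x,y\in V,\ z,w\in Z.
\]
A property holds for {\bf generic} $\beta$ if it holds outside a proper algebraic subset of $\LL$. A generic $\beta$ is surjective, so that $[\n_\beta,\n_\beta]=Z$. We write $\ind$ for the index.

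\section{Adapted metrics and their data}\label{sec:data}

We first express the Ricci tensor of $\n_\beta$ in terms of the position of $Z$. We then single out a class of metrics for which the Ricci-flat equation is elementary.

\subsection{The Ricci tensor}

Let $g$ be a metric on a nilpotent Lie algebra with basis $b_i$, and let $(g^{ij})$ be the inverse of the Gram matrix. We use the standard formula (see~\cite{CR})
\begin{equation}\label{eq:ric}
\begin{split}
\Ric(x,y)={}&-\frac12\sum g^{ij}\,g([x,b_i],[y,b_j])\\
&+\frac14\sum g^{ik}g^{jl}\,g([b_i,b_j],x)\,g([b_k,b_l],y).
\end{split}
\end{equation}
In particular, $g$ is Ricci-flat if and only if $-g$ is.

Now let $g$ be a metric on $\n_\beta$, and set
\begin{equation}\label{eq:dims}
R:=Z\cap Z^\perp,\qquad \rho:=\dim R,\qquad k:=m-\rho,\qquad c:=q-\rho.
\end{equation}
Choose complements so that $Z=R\oplus C$ and $Z^\perp=R\oplus E$. Then $C$ and $E$ are nondegenerate and mutually orthogonal, of dimensions $c$ and $k$. The space $(C\oplus E)^\perp$ is nondegenerate of dimension $2\rho$ and contains the totally isotropic subspace $R$. So $R$ has a totally isotropic complement $R'$ in it, and
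\begin{equation}\label{eq:witt}
\n_\beta=R\oplus C\oplus E\oplus R'.
\end{equation}
Decompositions of this kind go back to Cordero and Parker~\cite{CP}. Let $e_1,\dots,e_k$ be an orthogonal basis of $E$ with $g(e_i,e_i)=\eta_i=\pm1$.

\begin{lem}\label{lem:ric}
For all $x,y\in\n_\beta$, we have
\begin{equation}\label{eq:ric2}
\begin{split}
\Ric(x,y)={}&-\frac12\sum_i\eta_i\,g([x,e_i],[y,e_i])\\
&+\frac14\sum_{i,j}\eta_i\eta_j\,g([e_i,e_j],x)\,g([e_i,e_j],y).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The inverse metric is the sum of $\sum_i\eta_ie_i\ot e_i$ and of tensors in $C\ot C$, $R\ot R'$ and $R'\ot R$. Each of the latter has a factor in $Z$. In Eq.~\eqref{eq:ric}, both factors of the inverse metric occur inside Lie brackets. Since $Z$ is central, only the first summand contributes.
\end{proof}

\subsection{Adapted metrics}

\begin{defi}
A metric on $\n_\beta$ is {\bf adapted} if $Z^\perp$ is a subalgebra. In the notation of Eq.~\eqref{eq:witt}, this means that $[E,E]\subseteq R$.
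\end{defi}

\begin{defi}
A {\bf datum} for $\beta$ is a quintuple $(V_0,R,\eta,\varepsilon,P)$ in which
\begin{enumerate}
\item $V_0\subseteq V$ and $R\subseteq Z$ are subspaces with $\beta(\Lambda^2V_0)\subseteq R$;
\item $\eta$ and $\varepsilon$ are metrics on $V_0$ and $Z/R$ respectively;
\item $P:V/V_0\to R^*$ is a linear isomorphism.
\end{enumerate}
\end{defi}

Given a datum, choose an orthogonal basis $e_i$ of $V_0$ with $\eta(e_i,e_i)=\eta_i=\pm1$, and define
\begin{align}
F(x,y)&:=\sum_i\eta_i\,\varepsilon\big(\beta(x,e_i),\beta(y,e_i)\big),\qquad x,y\in V/V_0,\label{eq:F}\\
\Gamma&:=\sum_{i,j}\eta_i\eta_j\,\beta(e_i,e_j)\ot\beta(e_i,e_j)\in S^2R.\label{eq:G}
\end{align}
The form $F$ is well defined because $\beta(\Lambda^2V_0)\subseteq R$. We regard $\Gamma$ as a bilinear form on $R^*$. Neither form depends on the basis or on $P$.

An adapted metric $g$ has a datum. Take $R=Z\cap Z^\perp$, and let $V_0$ be the image of $Z^\perp$ in $V=\n_\beta/Z$. Let $\eta$ and $\varepsilon$ be the metrics induced on $V_0\cong Z^\perp/R$ and on $Z/R$. Finally, let $P$ be induced by the pairing of $V/V_0\cong\n_\beta/R^\perp$ with $R$.

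\begin{pro}\label{pro:data}
Every datum for $\beta$ is the datum of an adapted metric $g$. This metric is unique up to the automorphisms $x+z\mapsto x+f(x)+z$ with $f\in\Hom(V,Z)$. Furthermore,
\begin{enumerate}
\item the signature of $g$ is $(\rho,\rho)$ plus the signature of $\eta\oplus\varepsilon$, where $\rho=\dim R$;
\item $g$ is Ricci-flat if and only if $P^*\Gamma=2F$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix complements $V=V_0\oplus V_1$ and $Z=R\oplus C$. Put the metric $\eta$ on $V_0$ and the metric $\varepsilon$ on $C\cong Z/R$. Pair $V_1$ with $R$ by $P$, and let all other scalar products between the four summands vanish, including those of $R$ with itself and of $V_1$ with itself. This gives a metric with $Z^\perp=R\oplus V_0$. It is adapted and has the given datum.

Let $g$ be any metric with this datum. Lift $V_1$ to $\n_\beta$. By adding elements of $C$ we can make the lift orthogonal to $C$. By then adding elements of $R$ we can make it totally isotropic. Call the result $R'$. The space $E:=(Z\oplus R')^\perp$ is a lift of $V_0$. Hence $E\oplus R'$ is the graph of some $f\in\Hom(V,Z)$, and the corresponding automorphism is an isometry from the metric constructed above to $g$. This proves uniqueness, and (a) is clear.

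For (b), we apply Lemma~\ref{lem:ric}. Since $[E,E]\subseteq R$, the second sum in Eq.~\eqref{eq:ric2} vanishes for $x\in R^\perp=Z\oplus E$. For such $x$ we also have $[x,e_i]\in R$, and $R$ is orthogonal to $Z$. So the first sum vanishes as well. Therefore $\Ric$ descends to $\n_\beta/R^\perp\cong V/V_0$, where it equals $-\frac12F+\frac14P^*\Gamma$.
\end{proof}

Since $P$ is arbitrary, Sylvester's law of inertia gives

\begin{cor}\label{cor:crit}
Let $V_0,R,\eta,\varepsilon$ be as in a datum, with $\dim V/V_0=\dim R$. They come from an adapted Ricci-flat metric if and only if $F$ and $\Gamma$ have the same numbers of positive and of negative squares. The index of such a metric is $\dim R+\ind(\eta\oplus\varepsilon)$.
\end{cor}

\section{Ricci-flat metrics for generic brackets}\label{sec:sard}

In this section we show that, for a generic bracket, Proposition~\ref{pro:data} accounts for all Ricci-flat metrics.

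\subsection{The two variations of the scalar curvature}

Let $\mathcal M$ be the set of metrics on the vector space $V\oplus Z$. It is open in $S^2(V\oplus Z)^*$. Define a smooth function on $\LL\times\mathcal M$ by
\begin{equation}\label{eq:s}
s(\beta,g):=\sum g^{ik}g^{jl}\,g([b_i,b_j],[b_k,b_l]),
\end{equation}
where the bracket is that of $\n_\beta$. Taking the trace of Eq.~\eqref{eq:ric} shows that the scalar curvature is $-s/4$. The first part of the next lemma is the well-known variational description of the Ricci tensor; see~\cite{CR}.

\begin{lem}\label{lem:var}
Let $(\beta,g)\in\LL\times\mathcal M$.
\begin{enumerate}
\item If $g$ is Ricci-flat on $\n_\beta$, then $s$ and its partial differential $\partial_gs$ vanish at $(\beta,g)$.
\item The partial differential $\partial_\beta s$ vanishes at $(\beta,g)$ if and only if $g$ is adapted.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The scalar curvature vanishes, so $s=0$. Let $h$ be a variation of $g$. The corresponding variation of $g^{ij}$ is $-h^{ij}$, where indices are raised with $g$. Differentiating Eq.~\eqref{eq:s} and comparing with Eq.~\eqref{eq:ric} gives
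\[
\partial_gs(h)=4\sum h^{ij}\Ric(b_i,b_j)=0.
\]

(b) The decomposition~\eqref{eq:witt} depends on $g$ and $Z$, but not on $\beta$. As in Lemma~\ref{lem:ric}, for every $\beta'\in\LL$ we have
\[
s(\beta',g)=\sum_{i,j}\eta_i\eta_j\,g\big(\beta'(\bar e_i,\bar e_j),\beta'(\bar e_i,\bar e_j)\big),
\]
where $\bar e_i$ is the image of $e_i$ in $V$. Thus for $\varphi\in\LL$,
\[
\partial_\beta s(\varphi)=4\sum_{i<j}\eta_i\eta_j\,g\big([e_i,e_j],\varphi(\bar e_i,\bar e_j)\big).
\]
The vectors $\bar e_i$ are linearly independent. So the values $\varphi(\bar e_i,\bar e_j)$ for $i<j$ can be prescribed arbitrarily in $Z$. Hence $\partial_\beta s=0$ if and only if every $[e_i,e_j]$ is orthogonal to $Z$, that is, $[E,E]\subseteq R$.
\end{proof}

\subsection{The structure theorem}

We use the following facts from~\cite[Sections~2.8, 2.9 and~9.6]{BCR}.
\begin{itemize}
\item A semialgebraic set is a finite disjoint union of Nash submanifolds.
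\item Semialgebraic maps do not increase dimension, and a semialgebraic set has the same dimension as its Zariski closure.
\item For a Nash map from a Nash manifold to $\RR^N$, the image of the set of points where the differential is not surjective is a semialgebraic set of dimension less than $N$. This is the semialgebraic Sard theorem.
\end{itemize}

\begin{thm}\label{thm:structure}
For generic $\beta\in\LL$, every Ricci-flat metric on $\n_\beta$ is adapted. Consequently these metrics, taken up to the automorphisms in Proposition~\ref{pro:data}, correspond bijectively to the data satisfying $P^*\Gamma=2F$.
\end{thm}

\begin{proof}
The set
\[
X:=\{(\beta,g)\in\LL\times\mathcal M\mid g\text{ is Ricci-flat on }\n_\beta\}
\]
is semialgebraic. Write it as a finite union of Nash submanifolds $X_a$, and let $\pi_a:X_a\to\LL$ be the projections. There is a proper algebraic subset $\Sigma\subset\LL$ such that the differential of each $\pi_a$ is surjective at every point not lying over $\Sigma$.

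Let $\beta\notin\Sigma$ and $(\beta,g)\in X_a$. Given $\varphi\in\LL$, there is a tangent vector to $X_a$ at $(\beta,g)$ of the form $(\varphi,h)$. By Lemma~\ref{lem:var}(a), the function $s$ is identically zero on $X_a$, and $\partial_gs=0$ at $(\beta,g)$. Therefore
\[
0=\partial_\beta s(\varphi)+\partial_gs(h)=\partial_\beta s(\varphi).
\]
Since $\varphi$ is arbitrary, $g$ is adapted by Lemma~\ref{lem:var}(b). The second assertion follows from Proposition~\ref{pro:data}.
\end{proof}

\begin{cor}\label{cor:free}
Every Ricci-flat metric on $\ff_m$ is adapted.
\end{cor}

\begin{proof}
Take $q=\binom m2$. A generic $\beta$ is then a linear isomorphism, so there is an isomorphism $\n_\beta\cong\ff_m$ sending $Z$ to $\Lambda^2V$. Now apply Theorem~\ref{thm:structure}.
\end{proof}

\begin{rmk}
The algebra $\n_\beta$ has a derivation of nonzero trace, acting by $1$ on $V$ and by $2$ on $Z$. By~\cite{CR}, every Einstein metric on a nilpotent Lie algebra with such a derivation is Ricci-flat. So all our results remain true with ``Einstein'' in place of ``Ricci-flat''.
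\end{rmk}

\section{The possible signatures}\label{sec:sig}

We now combine Theorem~\ref{thm:structure} with Corollary~\ref{cor:crit}, first for free algebras and then for generic ones.

\subsection{Free two-step nilpotent Lie algebras}

Here $Z=\Lambda^2V$ and $\beta(x,y)=x\wedge y$. In this subsection $k$ and $t$ are the integers in Theorem~\ref{thm:free}. Note that $k\geq2$ and
\begin{equation}\label{eq:rho}
m-k=\binom k2+t.
\end{equation}

\begin{pro}\label{pro:freelow}
Every Ricci-flat metric $g$ on $\ff_m$ has index at least $i(m)$.
\end{pro}

\begin{proof}
By Corollary~\ref{cor:free}, $g$ has a datum $(V_0,R,\eta,\varepsilon,P)$. Put $k':=\dim V_0$. Since $\Lambda^2V_0\subseteq R$ and $\dim R=m-k'$, we have $\binom{k'+1}2\leq m$. Hence $k'\leq k$, and
\[
\ind g=m-k'+\ind(\eta\oplus\varepsilon)\geq m-k.
\]

It remains to show that equality forces $t=0$. If equality holds, then $k'=k$ and $\eta\oplus\varepsilon$ is definite. Replacing $g$ by $-g$ if necessary, we may assume that it is positive definite. Then $\Gamma$ is semidefinite of rank $\binom k2$. By Eq.~\eqref{eq:rho}, its radical has dimension $t$. The form $F$ is also semidefinite, with radical
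\[
Y=\{x\in V/V_0\mid x\wedge V_0\subseteq R\}.
\]
Since $F$ and $\Gamma$ are congruent, $\dim Y=t$. Now $R$ contains $\Lambda^2V_0$, and $R/\Lambda^2V_0$ contains a copy of $Y\ot V_0$. Thus
\[
\binom k2+tk\leq\dim R=\binom k2+t.
\]
As $k\geq2$, this gives $t=0$.
\end{proof}

\begin{pro}\label{pro:freeup}
Let $n:=\dim\ff_m$ and let $p$ be an integer with $i(m)\leq p\leq n/2$. Then $\ff_m$ has a Ricci-flat metric with exactly $p$ negative squares.
\end{pro}

\begin{proof}
First suppose that $p\geq m-1$. Take $V_0=\RR e$ with $e\neq0$, and $R=e\wedge V$. Then $\dim R=m-1=\dim V/V_0$, and both $F$ and $\Gamma$ vanish. Take $\eta$ positive, and let $\varepsilon$ be any metric on the space $Z/R$, which has dimension $\binom{m-1}2\geq1$. By Corollary~\ref{cor:crit} and Proposition~\ref{pro:data}(a), we obtain every $p$ with
\[
m-1\leq p\leq m-1+\binom{m-1}2.
\]
This range reaches $n/2$, since $n=2m-1+\binom{m-1}2$.

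Now suppose that $i(m)\leq p\leq m-2$. Put $\rho:=m-k$ and write $V=V_0\oplus V_1$, with bases $e_1,\dots,e_k$ of $V_0$ and $x_1,\dots,x_\rho$ of $V_1$. Let $\eta$ be the positive definite metric for which the $e_i$ are orthonormal. We claim that
\begin{equation}\label{eq:room}
\binom\rho2\geq t+k-2.
\end{equation}
If $k=2$, then $\rho=t+1$ and this is clear. If $k\geq3$, then $\rho\geq3$, and Eq.~\eqref{eq:rho} gives $\binom\rho2\geq\rho\geq t+k$.

So we can choose a subspace $R_1\subseteq\Lambda^2V_1$ of dimension $t$. Put $R:=\Lambda^2V_0\oplus R_1$. Then $\dim R=\rho$ and
\[
Z/R\cong(V_0\ot V_1)\oplus(\Lambda^2V_1/R_1).
\]
Let $\langle\,,\rangle$ be the scalar product on $V_0\ot V_1$ for which the $e_i\ot x_a$ are orthonormal. Let $\lambda$ be the linear form with $\lambda(e_i\ot x_a)=1$ if $i=a\leq t$, and $\lambda(e_i\ot x_a)=0$ otherwise. This makes sense because $t\leq k$ and $t\leq\rho$. Set
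\[
\varepsilon_1:=\langle\,,\rangle-k\,\lambda\ot\lambda.
\]
If $t=0$, then $\varepsilon_1$ is positive definite. If $t>0$, then it has one eigenvalue $1-kt<0$, and its other eigenvalues are equal to $1$. Let $\varepsilon:=\varepsilon_1\oplus\varepsilon_2$, where $\varepsilon_2$ is any metric on $\Lambda^2V_1/R_1$. Eq.~\eqref{eq:F} gives
\[
F(x_a,x_b)=\begin{cases}k,&a=b>t,\\0,&\text{otherwise.}\end{cases}
\]
Thus $F$ is positive semidefinite of rank $\rho-t=\binom k2$, and so is $\Gamma$. By Corollary~\ref{cor:crit} we obtain a Ricci-flat metric. It has $i(m)+\nu$ negative squares, where $\nu$ is the number of negative squares of $\varepsilon_2$. By Eq.~\eqref{eq:room}, $\nu$ can take any value from $0$ to $k-2$. Since $i(m)\geq m-k$, this covers every $p$ from $i(m)$ to $m-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Combine Propositions~\ref{pro:freelow} and~\ref{pro:freeup}, and recall that changing the sign of a metric exchanges $p_+$ and $p_-$.
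\end{proof}

\subsection{Lower bounds for generic Lie algebras}

From now on, $\rho$, $k$ and $c$ are related as in Eq.~\eqref{eq:dims}.

\begin{lem}\label{lem:count}
For generic $\beta$, every datum for $\beta$ satisfies
\begin{equation}\label{eq:count}
c\binom k2\leq\rho\,(k+c).
\end{equation}
\end{lem}

\begin{proof}
Fix $\rho$, and consider the triples $(\beta,V_0,R)$ with $\dim V_0=k$, $\dim R=\rho$ and $\beta(\Lambda^2V_0)\subseteq R$. They form a vector bundle of rank $\dim\LL-c\binom k2$ over a product of two Grassmannians of total dimension $k\rho+\rho c$. If Eq.~\eqref{eq:count} fails, then the total space has dimension less than $\dim\LL$. Its image in $\LL$ then lies in a proper algebraic subset. There are only finitely many values of $\rho$.
\end{proof}

\begin{pro}\label{pro:low}
For generic $\beta$, every Ricci-flat metric on $\n_\beta$ satisfies
\[
\dim(Z\cap Z^\perp)>\mu-2\sqrt\mu,\qquad\text{where }\mu=\min(m,q).
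\]
\end{pro}

\begin{proof}
By Theorem~\ref{thm:structure} and Lemma~\ref{lem:count}, we may use Eq.~\eqref{eq:count}. Put $d:=\min(k,c)=\mu-\rho$ and $D:=\max(k,c)$. We must show that $d<2\sqrt\mu$, which is clear for $d\leq1$. For $d\geq2$ we have
\[
\tfrac12\,d(d-1)D\leq c\binom k2\leq\rho(k+c)\leq2\rho D.
\]
Hence $d(d-1)\leq4\rho=4(\mu-d)$, and so $d^2<4\mu$.
\end{proof}

\begin{pro}\label{pro:null}
Assume the hypothesis of Theorem~\ref{thm:generic}(\ref{it:b}). For generic $\beta$, every Ricci-flat metric on $\n_\beta$ makes $Z$ totally isotropic and has index at least $q+1$.
\end{pro}

\begin{proof}
The skew forms on $V$ of rank at most $2q-2$ form a variety of codimension
\[
\binom{m-2q+2}2=\binom{j+3}2>q-1
\]
in $\Lambda^2V^*$. The projective space of $Z^*$ has dimension $q-1$. Hence for generic $\beta$, every form $\lambda\circ\beta$ with $0\neq\lambda\in Z^*$ has rank greater than $2q-2$. For generic $\beta$, some such form also has rank at least $m-1>2q$.

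Let $g$ be Ricci-flat, with datum $(V_0,R,\eta,\varepsilon,P)$. A skew form vanishing on $V_0$ has rank at most $2\dim V/V_0=2\rho$. If $R\neq Z$, choose a nonzero $\lambda\in Z^*$ vanishing on $R$. Then $\lambda\circ\beta$ vanishes on $V_0$, so it has rank at most $2q-2$. This is a contradiction, and therefore $R=Z$.

It follows that $F=0$, and hence $\Gamma=0$. If $\eta$ were definite, then Eq.~\eqref{eq:G} would give $\beta(\Lambda^2V_0)=0$. Every form $\lambda\circ\beta$ would then have rank at most $2q$, which is again a contradiction. So $\ind g=q+\ind\eta\geq q+1$.
\end{proof}

\subsection{Metrics attaining the bounds}

For a tensor $h=\sum h^{ij}v_i\ot v_j\in S^2V$, put
\[
\Gamma(h):=\sum h^{ik}h^{jl}\,\beta(v_i,v_j)\ot\beta(v_k,v_l)\in S^2Z.
\]
The tensor in Eq.~\eqref{eq:G} is $\Gamma(\eta^{-1})$. To make it vanish, we let one timelike direction cancel the contribution of all the spacelike ones.

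\begin{pro}\label{pro:lorentz}
Let $V_0=\RR v\oplus U\oplus W$ be a subspace of $V$ of codimension $q$. Suppose that
\begin{enumerate}
\item $\ad v$ maps $U$ isomorphically onto $Z$ and vanishes on $W$;
\item $\beta(\Lambda^2W)=Z$.
\end{enumerate}
Then $\n_\beta$ has a Ricci-flat metric of index $q+1$.
\end{pro}

\begin{proof}
Fix a positive definite tensor $h_W\in S^2W$. For $\tau>0$ and $h_U\in S^2U$, put
\[
h:=-\frac1{2\tau}\,v\ot v+\tau h_U+h_W.
\]
Let $A:S^2U\to S^2Z$ be the isomorphism induced by $\ad v$. Since $\beta(v,v)=0$ and $\beta(v,W)=0$, we have
\[
\Gamma(h)=-A(h_U)+\Gamma(h_W+\tau h_U).
\]
The right hand side is a polynomial in $(\tau,h_U)$. At $\tau=0$ it vanishes for $h_U=A^{-1}\Gamma(h_W)$, and its derivative in $h_U$ there is the isomorphism $-A$. By (b), the tensor $\Gamma(h_W)$ is positive definite. So the implicit function theorem gives, for small $\tau>0$, a positive definite $h_U$ with $\Gamma(h)=0$.

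The tensor $h$ is then the inverse of a metric $\eta$ on $V_0$ with exactly one negative square. Take $R=Z$. Then $F=0=\Gamma$, and Corollary~\ref{cor:crit} gives a Ricci-flat metric of index $q+1$.
\end{proof}

\begin{pro}\label{pro:large}
Let $q\geq m$. Then every $\n_\beta$ has a Ricci-flat metric of index $m$. If $m=\binom{k+1}2$, then $\n_\beta$ has one of index $m-k$ for generic $\beta$.
\end{pro}

\begin{proof}
For the first assertion, take $V_0=0$, any subspace $R\subseteq Z$ of dimension $m$, and a positive definite $\varepsilon$. Then $F=0=\Gamma$.

For the second, write $V=V_0\oplus V_1$ with $\dim V_0=k$. Then $\rho:=\dim V_1=\binom k2$. Consider the condition that the linear map
\[
V_1\oplus\Hom(V_0,\Lambda^2V_0)\to\Hom(V_0,Z),\qquad(x,f)\mapsto\beta(x,\cdot)+\beta\circ f
\]
is injective. This condition on $\beta$ is Zariski open. It means that $\beta$ is injective on $\Lambda^2V_0$ and that, with $R:=\beta(\Lambda^2V_0)$, the induced map $V_1\to\Hom(V_0,Z/R)$ is injective. It can be satisfied, because
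\[
\dim\Hom(V_0,Z/R)=k(q-\rho)\geq k^2\geq\rho.
\]
So it holds for generic $\beta$.

Take $\eta$ and $\varepsilon$ positive definite. Then $F$ and $\Gamma$ are both positive definite, on spaces of dimension $\rho$. Corollary~\ref{cor:crit} gives a Ricci-flat metric of index $\rho=m-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The index of a metric is at least the dimension of any totally isotropic subspace. So (\ref{it:a}) follows from Proposition~\ref{pro:low}. Part (\ref{it:c}) is Proposition~\ref{pro:large}.

For (\ref{it:b}), in view of Proposition~\ref{pro:null}, it suffices to show that the hypotheses of Proposition~\ref{pro:lorentz} hold for generic $\beta$. Fix a subspace $\RR v\oplus U\oplus W_0$ of $V$ with $\dim U=q$ and $\dim W_0=j$. It has codimension $q$. For generic $\beta$, the map $\ad v:U\to Z$ is an isomorphism. Put
\[
W:=\{w-(\ad v|_U)^{-1}[v,w]\mid w\in W_0\}.
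\]
Then $\ad v$ vanishes on $W$, and $\RR v\oplus U\oplus W=\RR v\oplus U\oplus W_0$. The condition $\beta(\Lambda^2W)=Z$ is Zariski open. It holds when $\beta(v,W_0)=0$ and $\beta$ maps $\Lambda^2W_0$ onto $Z$. Such $\beta$ exist because $\binom j2\geq q$. This completes the proof.
\end{proof}

Taking $m=q$, we find Lie algebras whose Ricci-flat metrics are all close to neutral.

\begin{cor}
For every even $n\geq6$, there is a two-step nilpotent Lie algebra of dimension $n$ with rational structure constants which admits Ricci-flat metrics, all of index greater than $n/2-\sqrt{2n}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:generic}(\ref{it:a}) and (\ref{it:c}) with $m=q=n/2$. The complement of a proper algebraic subset of $\LL$ contains rational points.
\end{proof}

\begin{rmk}
By Malcev's criterion~\cite{Ma}, the corresponding Lie groups have lattices. The corollary therefore gives compact nilmanifolds whose invariant Ricci-flat metrics are all close to neutral. It makes no claim about non-invariant metrics on these manifolds.
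\end{rmk}

\end{document}
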